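\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Co}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\gp}{G}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\edo}{End}
\DeclareMathOperator{\homo}{Hom}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\mx}{Max}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}

\title{Short proofs of Martino's theorems on quiver reductions and symplectic reflection algebras}
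\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the symplectic leaves of a Marsden-Weinstein reduction for a quiver are its representation type strata. The proof computes the rank of the Poisson bracket at each point and needs no local model of the moment map. Connectedness of the strata is deduced directly from Kac's theorem on indecomposable representations. We also reprove, for all parameters, that the centre of a symplectic reflection algebra for a wreath product is the coordinate ring of such a reduction. Here the proof exhibits a homomorphism which carries a spanning set to a basis, and it determines the scalar relating the two Poisson brackets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The semisimple representations of a deformed preprojective algebra, of a given dimension vector, form an affine Poisson variety. One can partition this variety by the way in which the representations decompose, or into symplectic leaves. The main theorem of Martino's paper \cite{mar} says that the two partitions agree. A second theorem there transfers this description to the centres of symplectic reflection algebras. Our purpose is to give simpler proofs of both, in the generality in which they were stated.

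\subsection{}\label{notation}
Let $Q$ be a finite quiver, possibly with loops and multiple arrows, with vertex set $Q_0$, arrow set $Q_1$ and double $\overline Q$. Take $\alpha\in\N^{Q_0}$ and $\lambda\in\C^{Q_0}$ with $\lambda\cdot\alpha=0$. Put
\[
\Pi_\lambda=\C\overline Q\Big/\Big(\sum_{a\in Q_1}[a,a^*]-\sum_{i\in Q_0}\lambda_ie_i\Big),
\qquad
\cN(\lambda,\alpha)=\rep(\Pi_\lambda,\alpha)\git\gp(\alpha),
\]
where $\gp(\alpha)=\gl(\alpha)/\C^\times$ and $\gl(\alpha)=\prod_i\gl(\alpha_i,\C)$. The quotient has its reduced structure. A point of it is the class of a module $\bigoplus_{t=1}^rM_t^{\oplus k_t}$, with the $M_t$ simple and pairwise non-isomorphic. The \emph{representation type} of this point is the unordered list $\tau=(k_1,\beta^{(1)};\dots;k_r,\beta^{(r)})$, where $\beta^{(t)}$ is the dimension vector of $M_t$. Let $\cR_\tau$ be the set of points of type $\tau$.

\subsection{}\label{main}
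The main theorem is the following.

\begin{thm}
The symplectic leaves of $\cN(\lambda,\alpha)$ are the nonempty sets $\cR_\tau$.
\end{thm}

The argument in \cite{mar} follows Sjamaar and Lerman \cite{sl}. It uses a hyper-K\"ahler structure and a holomorphic normal form for the moment map to construct a symplectic form on each stratum, and then compares these forms with the Poisson bracket. Bellamy and Schedler noted an apparent gap in that argument and gave a complete proof, which also allows a stability parameter, by way of an \'etale local description of the variety \cite[Theorem 1.9]{bs}. Any proof must show that the strata are connected. Their irreducibility is due to Crawley-Boevey \cite[Theorem 1.3]{cb}, who derives it from Kac's theorem together with a lengthy classification of the dimension vectors of simple $\Pi_\lambda$-modules. The last step of that classification is reworked in \cite{cbhu}.

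We use neither a local model nor the classification. The proof has three steps.
\begin{enumerate}
\item If a Poisson variety is partitioned into finitely many irreducible constructible sets, and the rank of the bracket at each point is the dimension of the set containing it, then these sets are the leaves (\ref{criterion}).
\item The rank at a point of a reduction is given by linear algebra (\ref{rank}).
\item The simple $\Pi_\lambda$-modules of a given dimension vector form an irreducible variety, because a general one is indecomposable as a representation of $Q$ (\ref{simples}).
\end{enumerate}
Apart from standard facts about algebraic varieties and invariants, the only input is Kac's theorem counting indecomposable representations of $Q$, stated in \ref{kac}.

Studying leaves through the rank is customary; see \cite[\S3]{bg}. The description of the differentials of invariants used in (2) is also well known; compare \cite{or} for proper actions. In (3), the idea of forgetting the arrows $a^*$ and appealing to Kac's theorem is Crawley-Boevey's. The closed orbit argument for indecomposability, which is what replaces the classification, appears to be new.

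\subsection{}\label{second}
Let $\Gamma<\mathrm{SL}(2,\C)$ be finite and let $n>1$. Let $Z_{\mathbf c}$ be the centre of the symplectic reflection algebra of $\Gamma_n=S_n\ltimes\Gamma^n$ with parameters $t=0$ and $\mathbf c$. In \ref{mckay} we recall the framed McKay quiver of $\Gamma$ and the vectors $\lambda'(\mathbf c)$ and $\epsilon_\infty+n\delta$.

\begin{thm}
For every $\mathbf c$ there is an algebra isomorphism
\[
\phi:\Co\big(\cN(\lambda'(\mathbf c),\epsilon_\infty+n\delta)\big)\longrightarrow Z_{\mathbf c}
\]
with $\{\phi(f),\phi(g)\}=|\Gamma|\,\phi(\{f,g\})$. Consequently the symplectic leaves of $\mx Z_{\mathbf c}$ correspond bijectively to the representation types occurring in this reduction.
\end{thm}

Etingof and Ginzburg proved the isomorphism for generic $\mathbf c$ \cite[Theorem 11.16]{eg}. The proof in \cite{mar} takes surjectivity from their argument and injectivity from Crawley-Boevey's decomposition theorem \cite{cb2}. It passes through two intermediate spaces and treats $c_1=0$ separately. We obtain injectivity and surjectivity together, for all $\mathbf c$, by showing that $\phi$ takes a spanning set to a basis.

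The module which defines $\phi$, the use of leading terms, and the degree argument for comparing brackets come from \cite[\S\S2, 11]{eg}. Our spanning set adapts Domokos's treatment of commuting matrices by the fundamental trace identity \cite{dom}; see also \cite{gg,vac}.

\subsection{}
Steps (1), (2) and (3) are carried out in Sections \ref{sec:poisson}, \ref{sec:moment} and \ref{sec:preproj}, and Theorem \ref{main} is deduced in \ref{proofmain}. In Section \ref{sec:cm} we find the spanning set, and in Section \ref{sec:sra} we prove Theorem \ref{second}. Results are referred to by the number of their subsection.

\section{Poisson varieties and their rank}\label{sec:poisson}

\subsection{Symplectic leaves}\label{leaves}
Varieties are complex and reduced, but may be reducible. Let $X$ be an affine Poisson variety. A closed subvariety is \emph{Poisson} if its ideal is stable under all the derivations $\{f,-\}$. In characteristic zero, derivations preserve the nilradical, the minimal primes and the ideal of the singular locus of an affine algebra, \cite[3.3.2]{dix} and \cite[15.2.14]{mr}. Hence intersections, irreducible components and singular loci of closed Poisson subvarieties are Poisson.

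Set $X^0=X$ and let $X^{k+1}$ be the singular locus of $X^k$. As in \cite[\S3.5]{bg} and \cite{mar}, the \emph{symplectic leaves} of $X$ are those of the complex Poisson manifolds $X^k\setminus X^{k+1}$.

The \emph{rank} $\rk(p)$ of $p\in X$ is the rank of the skew form $(f,g)\mapsto\{f,g\}(p)$ on $\Co(X)$. It can be computed in any closed Poisson subvariety $Y$ containing $p$. The set $X_{\le r}$ of points of rank at most $r$ is closed. Since the smooth points of $Y$ are dense in $Y$, it follows that
\begin{equation}\label{bound}
\rk(p)\le\dim Y\qquad\text{for all }p\in Y.
\end{equation}

\subsection{}\label{criterion}
The sets in the next statement are not assumed to be smooth or Poisson.

\begin{prop}
Suppose that $X$ is the disjoint union of finitely many irreducible constructible sets $R_j$, and that $\rk(p)=\dim R_j$ for all $p\in R_j$. Then the $R_j$ are the symplectic leaves of $X$.
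\end{prop}

\begin{proof}
The hypothesis gives $\dim X_{\le r}\le r$ for all $r$. Let $U$ be a connected component of some $X^k\setminus X^{k+1}$, and let $r=\dim U$. As $U\not\subseteq X_{\le r-1}$, the bracket is nondegenerate at some point of $U$, and $r$ is even. The locus in $U$ where it degenerates is locally the zero set of a Pfaffian, so is empty or of dimension $r-1$. This locus lies in $X_{\le r-2}$, so it is empty. Thus $U$ is symplectic, and the leaves of $X$ are the finitely many sets $U$.

The boundary $\overline U\setminus U=\overline U\cap X^{k+1}$ is a closed Poisson subvariety of dimension less than $r$. By \eqref{bound} it contains no point of rank $r$. Hence the leaves of dimension $r$ are closed in the set of points of rank $r$, and so they are its connected components. Each $R_j$ of dimension $r$ therefore lies in one such leaf $U$, and contains a dense open subset of $U$. Two disjoint sets cannot both do this, so $R_j=U$.
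\end{proof}

\section{The moment map}\label{sec:moment}

\subsection{Reduction}\label{reduction}
Let a connected reductive group $G$, with Lie algebra $\g$, act linearly on a symplectic vector space $(V,\omega)$, preserving $\omega$. The bracket on $\Co(V)$ is $\{f,g\}=\omega(\Xi_f,\Xi_g)$, where $\omega(\Xi_f,-)=df$. The moment map $\mu:V\to\g^*$ is $\mu(v)(a)=\frac12\omega(av,v)$. Its differential is $d\mu_v(u)(a)=\omega(av,u)$, so
\begin{equation}\label{kernel}
\ker d\mu_v=(\g v)^\perp .
\end{equation}
Fix a $G$-invariant $\lambda\in\g^*$, and let $\mathfrak a$ be the ideal generated by the components of $\mu-\lambda$. These components Poisson commute with all invariant functions. The bracket on $\Co(V)^G$ therefore descends to its quotient $(\Co(V)/\mathfrak a)^G$, and then to the reduced ring $\Co(\mu^{-1}(\lambda)\git G)$.

\subsection{The rank of a reduction}\label{rank}

\begin{prop}
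Let $v\in\mu^{-1}(\lambda)$ have closed orbit and reductive stabiliser $H$. Then the image of $v$ in $\mu^{-1}(\lambda)\git G$ has rank $\dim V^H-2\dim(\g v)^H$.
\end{prop}

\begin{proof}
Put $T=\g v$. If $f$ is invariant then $df_v$ is fixed by $H$ and vanishes on $T$. Conversely, let $\xi\in V^*$ have these two properties, and let $\mathfrak b$ be the ideal of the closed orbit $Gv\cong G/H$. Then $gv\mapsto g\xi$ is an invariant section of the conormal bundle of the orbit, that is, an element of $(\mathfrak b/\mathfrak b^2)^G$. As $G$ is reductive, it lifts to some $f\in\mathfrak b^G$, and $df_v=\xi$. Therefore
\[
\{\Xi_f(v):f\in\Co(V)^G\}=(T^\perp)^H,
\]
and the rank we seek is the rank of $\omega$ on this space.

Since $H$ is reductive, $V^H$ is orthogonal to the other isotypic components of $V$. So $V^H$ is symplectic and $(T^\perp)^H$ is the orthogonal of $T^H$ in $V^H$. Finally $\mu$ is constant on $Gv$, so $T$ is isotropic by \eqref{kernel}. Thus $(T^\perp)^H$ has dimension $\dim V^H-\dim T^H$, and the radical of $\omega$ on it is $T^H$.
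\end{proof}

\section{Deformed preprojective algebras}\label{sec:preproj}

\subsection{Representation spaces}\label{repspaces}
Let $0\neq\beta\in\N^{Q_0}$ with $\lambda\cdot\beta=0$. Until the end of \ref{simples} we write
\[
W=\rep(Q,\beta),\qquad G=\gp(\beta),\qquad p(\beta)=\dim W-\dim G .
\]
The trace pairing identifies $\rep(\overline Q,\beta)$ with $W\oplus W^*$, which has the symplectic form $\omega((x,y),(x',y'))=y'(x)-y(x')$. The moment map is $\mu(x,y)=\sum_{a\in Q_1}[x_a,y_{a^*}]$. It is linear in $y$, and $\mu^{-1}(\lambda)=\rep(\Pi_\lambda,\beta)$. An orbit is closed exactly when the corresponding representation of $\overline Q$ is semisimple \cite[\S12]{art}.

Let $\cU_\beta\subseteq\mu^{-1}(\lambda)$ be the open set of simple modules. Its points have closed orbits and, by Schur's lemma, trivial stabilisers. By \eqref{kernel}, $\mu$ is a submersion at these points. So $\cU_\beta$ is smooth of pure dimension $\dim G+2p(\beta)$, with tangent space $(\g v)^\perp$ at $v$.

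\subsection{Indecomposable representations}\label{kac}
We use the following theorem of Kac \cite[\S1.15]{kac}, which holds for any finite quiver; see also \cite[\S1.1]{sch}.

\begin{thm}
The number of isomorphism classes of absolutely indecomposable representations of $Q$ over $\F_q$ of dimension vector $\beta$ is a polynomial $A_\beta(q)$, which is either zero or monic of degree $p(\beta)$.
\end{thm}

Over $\C$ it has a familiar consequence.

\begin{cor}
There is at most one irreducible closed subset $B\subseteq W$ whose general point $x$ is indecomposable and satisfies $\dim B+\dim G_x=\dim W$.
\end{cor}

\begin{proof}
Consider the pairs $(x,g)\in W\times G$ with $x$ absolutely indecomposable and $gx=x$. They form a constructible set $\mathcal I$ defined over $\mathbb Z$. By Burnside's orbit counting formula,
\[
|\mathcal I(\F_q)|=|G(\F_q)|\,A_\beta(q)\le(1+o(1))\,q^{\dim W}.
\]
Two different sets $B$ would give two disjoint irreducible locally closed subsets of $\mathcal I(\C)$ of dimension $\dim W$. Specialise these to a suitable finite field. Over its extensions, the Lang-Weil estimate then gives $|\mathcal I(\F_q)|\ge(2-o(1))\,q^{\dim W}$, a contradiction.
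\end{proof}

\subsection{Simple modules}\label{simples}

\begin{prop}
If $\cU_\beta$ is nonempty then it is irreducible.
\end{prop}

\begin{proof}
Let $U$ be an irreducible component of $\cU_\beta$, let $\pi(x,y)=x$, and let $B=\overline{\pi(U)}$. Both $U$ and $B$ are $G$-stable. We show that $B$ has the properties in Corollary \ref{kac}.

Let $v=(x,y)$ be a general point of $U$. By generic smoothness $\pi(T_vU)=T_xB$. Let $N\subseteq W^*$ be the annihilator of $T_xB$, a $G_x$-stable subspace. An element $\eta\in W^*$ lies in $N$ if and only if $(0,\eta)$ lies in $(T_vU)^\perp=\g v$. Hence
\[
N=\g_x\,y .
\]
The group $G_x=\aut(x)/\C^\times$ is connected, and its Lie algebra kills the class of $y$ in $W^*/N$. So $G_xy\subseteq y+N$. These two sets have the same dimension. Moreover $G_xy$ is closed, since $\{x\}\times G_xy$ is the intersection of the closed orbit $Gv$ with $\{x\}\times W^*$. Therefore
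\begin{equation}\label{affine}
G_x\,y=y+N .
\end{equation}
As $v$ has trivial stabiliser, $\dim G_x=\dim N=\dim W-\dim B$.

Suppose that $x=x'\oplus x''$ with both summands nonzero. The automorphism $(1,-1)$ gives an element $s\in G_x$ of order two. By \eqref{affine} the point $(x,\frac12(y+sy))$ lies in the free orbit $Gv$. But it is fixed by $s$. This contradiction shows that $x$ is indecomposable.

By Corollary \ref{kac}, $B$ is the same for all components. So if $U'$ is any component, the dense constructible subsets $\pi(U)$ and $\pi(U')$ of $B$ have a common point. The fibre of $\cU_\beta$ over this point is open in an affine subspace of $W^*$. It is therefore irreducible, and it meets both $U$ and $U'$. Distinct components of the smooth variety $\cU_\beta$ are disjoint, so $U=U'$.
\end{proof}

\subsection{The stratification}\label{proofmain}

\begin{proof}[Proof of Theorem \ref{main}]
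There are finitely many representation types. Let $\tau=(k_1,\beta^{(1)};\dots;k_r,\beta^{(r)})$ be one which occurs. The tuples $(M_t)$ of pairwise non-isomorphic modules form a nonempty open subset of $\prod_t\cU_{\beta^{(t)}}$, which is irreducible by Proposition \ref{simples}. The morphism $(M_t)\mapsto\bigoplus_tM_t^{\oplus k_t}$ maps this subset onto $\cR_\tau$, and its fibres are finite unions of free orbits of $\prod_t\gp(\beta^{(t)})$. So $\cR_\tau$ is irreducible and constructible, of dimension $\sum_t2p(\beta^{(t)})$.

Now let $v=\bigoplus_tM_t\otimes\C^{k_t}$ represent any point of $\cR_\tau$. We apply Proposition \ref{rank} to $V=\rep(\overline Q,\alpha)$ and $G=\gl(\alpha)$, which gives the same reduction as $\gp(\alpha)$. The stabiliser of $v$ is $H=\prod_t\gl(k_t,\C)$, with Lie algebra $\mathfrak h$, say. By Schur's lemma,
\[
V^H=\bigoplus_t\rep(\overline Q,\beta^{(t)}),\qquad
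(\g v)^H\cong\g^H/\mathfrak h^H=\bigoplus_t\mathfrak{gl}(\beta^{(t)})/\C .
\]
The rank at our point is therefore $\sum_t2p(\beta^{(t)})=\dim\cR_\tau$. Proposition \ref{criterion} completes the proof.
\end{proof}

\section{Calogero-Moser space}\label{sec:cm}

\subsection{The McKay quiver}\label{mckay}
From now on $L$ is a symplectic plane with basis $x,y$ such that $\omega_L(x,y)=1$, and $\Gamma<\mathrm{Sp}(L)$ is finite. Let $S_0,\dots,S_d$ be the irreducible $\Gamma$-modules, with $S_0$ trivial, and put $\delta_k=\dim S_k$. The parameter $\mathbf c=(c_1,\underline c)$ consists of a number $c_1$ and a class function $\underline c$ on $\Gamma\setminus\{1\}$. Set
\[
e_\Gamma=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\gamma,\qquad
\kappa=\tfrac12c_1|\Gamma|,\qquad
z=-\kappa e_\Gamma+\sum_{\gamma\ne1}\underline c(\gamma)\gamma .
\]
Choose a quiver $Q_\Gamma$ on $\{0,\dots,d\}$ whose double has $\dim\homo_\Gamma(L\otimes S_k,S_l)$ arrows from $k$ to $l$. Form $Q$ by adding a vertex $\infty$ and an arrow $\infty\to0$. The vector $\alpha=\epsilon_\infty+n\delta$ has entries $1$ at $\infty$ and $n\delta_k$ at $k$. The vector $\lambda'(\mathbf c)$ has entries $n\kappa$ at $\infty$ and $\tr_{S_k}z$ at $k$. These are the data used in \cite{mar}.

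\subsection{Matrix description}\label{matrices}
Let $E=(\C\Gamma)^n=\bigoplus_kS_k\otimes\C^{n\delta_k}$ and $G=\aut_\Gamma(E)\cong\gp(\alpha)$. Let $\M$ be the space of $\Gamma$-fixed points in $\homo(L,\edo E)\oplus E\oplus E^*$. We write elements of either space as $(X,Y,I,J)$, where $X,Y$ are the images of $x,y$. The $\Gamma$-invariant symplectic form
\[
\omega=\tr(XY'-YX')+J'I-JI'
\]
restricts to a symplectic form on $\M$. Identifying $\g=\edo_\Gamma(E)$ with $\g^*$ by the trace on $E$, the moment map is $[X,Y]+IJ$.

Choosing bases of the spaces $\homo_\Gamma(L\otimes S_k,S_l)$ identifies $\M$ with $\rep(\overline Q,\alpha)$ as a $G$-module. The symplectic form of the quiver becomes $\omega(T-,-)$, where $T$ is invertible, commutes with $G$, and is self-adjoint for $\omega$. A square root of $T$ which is a polynomial in $T$ has the same three properties, so it transforms one form into the other. Thus $\M\cong\rep(\overline Q,\alpha)$ as symplectic $G$-modules, and the moment maps correspond. Also $z$ and $\lambda'(\mathbf c)$ are the same element of $\g^*$. Hence the Poisson algebra $\Co(\cN(\lambda'(\mathbf c),\alpha))$ is the quotient by its nilradical of
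\[
A_z=\big(\Co(\M)\big/(\text{entries of }[X,Y]+IJ-z)\big)^G .
\]
Filter $A_z$ by polynomial degree. Replacing $z$ by $0$ gives a graded algebra $A_0$. Since $G$ is reductive, there is a natural surjection of graded Poisson algebras $A_0\to\gr A_z$.

Each point of $\M$ makes $E$ a module for the skew group algebra $F=\C\langle x,y\rangle*\Gamma$. So each $a\in F$ gives invariant functions $\tr(a)$ and $JaI$ on $\M$. These functions generate $\Co(\M)^G$. Indeed, the invariants of a quiver are generated by traces of oriented cycles \cite[Theorem 1]{lbp}. Under the $G$-module identification above, each arrow of $\overline Q_\Gamma$ is a linear combination of blocks of $X$ and $Y$, and these blocks are cut out by matrix units of $\C\Gamma$. So a cycle avoiding $\infty$ gives a function $\tr(a)$, and a cycle through $\infty$ gives a product of functions $JaI$.

\subsection{A spanning set}\label{span}
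Let $f\mapsto\tilde f$ be the symmetrisation map $\C[x,y]\to\C\langle x,y\rangle$. It is the linear map sending $u^k$ to $u^k$ for all $u\in L$. Put $t(f)=|\Gamma|^{-1}\tr(\tilde f)$. Fix a homogeneous basis $\mathcal B$ of the part of $\C[x,y]^\Gamma$ of positive degree. To each multiset $\{f_1,\dots,f_m\}$ of elements of $\mathcal B$ with $0\le m\le n$ we attach the \emph{standard product} $t(f_1)\cdots t(f_m)$, of degree $\sum_i\deg f_i$.

\begin{prop}\mbox{}
\begin{enumerate}
\item The standard products of degree at most $k$ span $(A_z)_{\le k}$.
\item In $A_0$ we have $|\Gamma|\,\{t(f),t(g)\}=t(f_xg_y-f_yg_x)$ for all $f,g\in\C[x,y]^\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1) it suffices to show that the standard products span $A_0$. We calculate modulo the relation $[X,Y]=-IJ$.

We first show that $JwI=0$ for every word $w$ in $x,y$, by induction on the length $k$. (This is a well-known property of almost commuting matrices.) The inductive hypothesis gives $Jw'[x,y]w''I=-(Jw'I)(Jw''I)=0$ in degree $k$, so $JwI$ does not depend on the order of the letters. By linearity we may therefore replace $w$ by $u^k$ with $0\ne u\in L$. Choose $u'\in L$ with $[u,u']=[x,y]$. Then $Ju^kI=-\tr(u^k[u,u'])=0$.

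As $I$ is fixed by $\Gamma$, it follows that $JaI=0$ for all $a\in F$. Hence $\tr(a[x,y]b)=-JbaI=0$, so
\begin{equation}\label{commute}
\tr(a)\text{ depends only on the image of $a$ in }\C[x,y]*\Gamma .
\end{equation}
Let $1\ne\gamma\in\Gamma$. For $u\in L$ and $f\in\C[x,y]$, cyclicity of the trace gives $\tr((u-\gamma(u))f\gamma)=0$. Now $1-\gamma$ is invertible on $L$, and $\tr_E\gamma=0$. Thus $\tr(f\gamma)=0$ for all $f$. Moreover $\tr(f)$ is unchanged when $f$ is averaged over $\Gamma$. So the elements $t(f)$ with $f\in\mathcal B$ generate $A_0$.

For $f_0,\dots,f_n\in\mathcal B$, the operators $\tilde f_i$ preserve the $n$-dimensional space $E^\Gamma$. By the last paragraph, the trace on $E^\Gamma$ of a product of some of them is $t$ of the product of the corresponding $f_i$. The antisymmetriser of $S_{n+1}$ vanishes on $(E^\Gamma)^{\otimes(n+1)}$. Composing it with $\tilde f_0\otimes\dots\otimes\tilde f_n$ and taking the trace gives
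\[
\sum_{\sigma\in S_{n+1}}\operatorname{sgn}(\sigma)\prod_{C\text{ a cycle of }\sigma}t\Big(\prod_{i\in C}f_i\Big)=0 .
\]
This expresses $t(f_0)\cdots t(f_n)$ as a linear combination of products of at most $n$ generators. Part (1) follows by induction on the number of factors.

For (2), work first on $\homo(L,\edo E)\oplus E\oplus E^*$. There $d\tr(\tilde f)=\tr(\widetilde{f_x}\,dX+\widetilde{f_y}\,dY)$, as one sees by taking $f=u^k$. Hence
\[
\{\tr(\tilde f),\tr(\tilde g)\}=\tr\big(\widetilde{f_x}\,\widetilde{g_y}-\widetilde{f_y}\,\widetilde{g_x}\big).
\]
The functions $\tr(\tilde f)$ and $\tr(\tilde g)$ are $\Gamma$-invariant, so their Hamiltonian vector fields are tangent to $\M$. The same formula therefore holds on $\M$. Now apply \eqref{commute}.
\end{proof}

\section{Symplectic reflection algebras}\label{sec:sra}

\subsection{Definitions}\label{sra}
The group $\Gamma_n$ acts symplectically on $V=L^{\oplus n}$. For $u\in L$ and $\gamma\in\Gamma$, let $u_i$ and $\gamma_i$ denote the copies in the $i$th place. The symplectic reflections are the elements $\gamma_i$ with $\gamma\neq1$, for which we put $c_s=\underline c(\gamma)$, and the involutions $s_{ij}\gamma_i\gamma_j^{-1}$ with $i<j$ and $\gamma\in\Gamma$, for which we put $c_s=c_1$. Here $s_{ij}$ is a transposition. Let $\omega_s$ be the pullback of the symplectic form $\omega_V$ under the projection onto $(1-s)V$ along $V^s$. The algebra $H_{\mathbf c}$ is the quotient of $TV*\Gamma_n$ by the relations
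\[
[v,w]=\sum_sc_s\,\omega_s(v,w)\,s\qquad(v,w\in V).
\]
Its centre $Z=Z_{\mathbf c}$ is a Poisson algebra: one adds $\hbar\,\omega_V(v,w)$ to the right hand side and takes $\hbar^{-1}[-,-]$ at $\hbar=0$.

Filter $H_{\mathbf c}$ by putting $V$ in degree one and $\Gamma_n$ in degree zero. Let $P=\C[x_1,y_1,\dots,x_n,y_n]$ be the symmetric algebra of $V$. We use the following basic facts, \cite[Theorems 1.3, 3.1, 3.3 and \S15]{eg}: one has
\[
\gr H_{\mathbf c}=P*\Gamma_n,\qquad\gr Z=P^{\Gamma_n},
\]
and the bracket on $Z$ lowers degree by two and induces on $P^{\Gamma_n}$ the standard bracket, for which $\{x_i,y_i\}=1$. Since $\gr Z$ is a finitely generated normal domain, so is $Z$, \cite[5.1.6]{mr}. Let $K$ be the fraction field of $Z$.

\subsection{Traces}\label{traces}
By the trace of an endomorphism of a finitely generated module over a domain, we mean its trace after extending scalars to the fraction field.

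\begin{lem}
Let $M$ be an $\N$-filtered $Z$-module such that $\gr M$ is finitely generated and torsion-free over $\gr Z$. Let $a\in\edo_Z(M)$ raise degree by at most $k$, and let $\bar a$ be the induced endomorphism of $\gr M$ of degree $k$. Then $\tr a\in Z_{\le k}$, and its class in $\gr_kZ$ is $\tr\bar a$.
\end{lem}

\begin{proof}
As $M$ is finitely generated, the eigenvalues of $a$ are integral over $Z$. By normality $\tr a\in Z$.

Choose $m_1,\dots,m_N\in M$ whose leading terms form a basis of $\gr M$ over the fraction field of $\gr Z$. Leading terms cannot cancel in a sum $\sum_iz_im_i$, so
\begin{equation}\label{nocancel}
\deg\sum_iz_im_i=\max_i\,(\deg z_i+\deg m_i).
\end{equation}
In particular the $m_i$ are independent over $Z$. Now $\gr M$ embeds in a graded free module of rank $N$. So if $M$ had $N+1$ independent elements, there would be a constant $b$ with
\[
(N+1)\dim Z_{\le l-b}\le\dim M_{\le l}\le N\dim Z_{\le l+b}\qquad\text{for all }l .
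\]
This is impossible, because $\dim Z_{\le l}$ grows polynomially. Hence the $m_i$ form a basis of $K\otimes_ZM$.

Write $z_0\,am_j=\sum_iz_{ij}m_i$ with $z_0,z_{ij}\in Z$ and $z_0\ne0$. By \eqref{nocancel}, $z_{ij}$ has degree at most $\deg z_0+k+\deg m_j-\deg m_i$. The classes of the $z_{ij}$ in these degrees form the matrix of $\bar z_0\bar a$, where $\bar z_0$ is the leading term of $z_0$. So $z_0\tr a=\sum_jz_{jj}$ has degree at most $\deg z_0+k$, with class $\bar z_0\tr\bar a$ in that degree. As $\gr Z$ is a domain, the lemma follows.
\end{proof}

\subsection{The homomorphism}\label{map}
Let $\Gamma_{n-1}<\Gamma_n$ be the wreath product on the places $2,\dots,n$. Let $e'$ and $e$ be the averaging idempotents of $\Gamma_{n-1}$ and $\Gamma_n$, and put $M=e'H_{\mathbf c}e$. Then $\gr M\cong P^{\Gamma_{n-1}}$ satisfies the hypotheses of Lemma \ref{traces}. The elements $x_1$, $y_1$, $\gamma_1$ and $e$ commute with $e'$, so they act on $M$ by left multiplication. In particular $M$ is an $F$-module.

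By Galois theory, extending scalars from $P^{\Gamma_n}$ to the fraction field of $P$ turns $\gr M$ into the space of functions on $\Gamma_n/\Gamma_{n-1}$, with $h$ becoming the function $g\mapsto g(h)$. There are $n|\Gamma|$ cosets. The group $\Gamma$ permutes them freely, and $e$ is a projection onto the constant functions. For $f\in\C[x,y]^\Gamma$, multiplication by $f(x_1,y_1)$ is diagonal with trace $|\Gamma|\psi(f)$, where
\[
\psi(f)=\sum_{i=1}^nf(x_i,y_i).
\]
Lemma \ref{traces} with $k=0$ now shows that $K\otimes_ZM$ has the same character as $E$, and that the idempotent $e$ has rank one on it. Fix a $\Gamma$-isomorphism $K\otimes_ZM\cong K\otimes_\C E$. Since $\gamma_1e=e\gamma_1=e$, we can write $-n\kappa e=IJ$ with a $\Gamma$-fixed vector $I$ and a $\Gamma$-fixed covector $J$.

The number $\omega_s(x_1,y_1)$ is $1$ for $s=\gamma_1$, is $\frac12$ for $s=s_{1j}\gamma_1\gamma_j^{-1}$, and is zero otherwise. The elements $\gamma_1$ and $s_{1j}\gamma_1$, for $\gamma\in\Gamma$ and $j>1$, represent the cosets in $\Gamma_n/\Gamma_{n-1}$. Therefore
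\[
[x_1,y_1]e'=\frac{c_1}2\sum_{j>1}\sum_{\gamma}s_{1j}\gamma_1e'+\sum_{\gamma\ne1}\underline c(\gamma)\gamma_1e'
=\kappa\big(ne-(e_\Gamma)_1e'\big)+\sum_{\gamma\ne1}\underline c(\gamma)\gamma_1e' .
\]
If $X$ and $Y$ denote the actions of $x_1$ and $y_1$, this reads $[X,Y]+IJ=z$. Evaluation at the $K$-point $(X,Y,I,J)$ of $\M$ thus defines a homomorphism $\phi:A_z\to K$. By Lemma \ref{traces},
\begin{equation}\label{symbol}
\text{for }f\in\mathcal B,\text{ the element }\phi(t(f))\text{ lies in $Z$ and has leading term }\psi(f).
\end{equation}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{second}]
The algebra $P^{\Gamma_n}$ consists of the symmetric tensors in $(\C[x,y]^\Gamma)^{\otimes n}$. It has a basis formed by the symmetrisations of the tensors $f_1\otimes\dots\otimes f_m\otimes1\otimes\dots\otimes1$, one for each multiset of $m\le n$ elements of $\mathcal B$. The product $\psi(f_1)\cdots\psi(f_m)$ is a nonzero multiple of this symmetrisation, plus tensors with fewer than $m$ nonconstant factors. So these products also form a basis of $P^{\Gamma_n}=\gr Z$.

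By \eqref{symbol}, $\phi$ takes the standard products of degree at most $k$ to a basis of $Z_{\le k}$. By Proposition \ref{span}(1), these standard products span $(A_z)_{\le k}$. Hence $\phi$ is an isomorphism of filtered algebras $A_z\to Z$. In particular $A_z$ is reduced, and so it equals $\Co(\cN(\lambda'(\mathbf c),\epsilon_\infty+n\delta))$.

Identify $A_z$ with $Z$, and consider the skew biderivation $D=\{-,-\}_Z-|\Gamma|\{-,-\}_{A_z}$. It lowers degree by at least two. In $P$ we have $\{\psi(f),\psi(g)\}=\psi(f_xg_y-f_yg_x)$. So by Proposition \ref{span}(2), the induced biderivation of $\gr Z$ of degree $-2$ vanishes on the generators $\psi(f)$. Thus $D$ lowers degree by at least three.

Suppose that $D\ne0$, and let $m\ge3$ be the largest integer such that $D$ lowers degree by at least $m$. Then $D$ induces a nonzero skew biderivation of $P^{\Gamma_n}$, homogeneous of degree $-m$. The group $\Gamma_n$ acts freely on $V^*$ outside a subset of codimension two. So this biderivation lifts to a bivector field on the complement of that subset, and the field extends to all of $V^*$. Its coefficients are homogeneous polynomials of degree $2-m<0$, so they vanish, a contradiction. Therefore $D=0$.

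Multiplying a Poisson bracket by a nonzero scalar does not change its leaves. The last assertion of the theorem thus follows from Theorem \ref{main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{art} M.~Artin, On Azumaya algebras and finite dimensional representations of rings, \emph{J. Algebra} 11 (1969), 532--563.

\bibitem{bs} G.~Bellamy and T.~Schedler, Symplectic resolutions of quiver varieties, \emph{Selecta Math. (N.S.)} 27 (2021); arXiv:1602.00164.

\bibitem{bg} K.~A.~Brown and I.~Gordon, Poisson orders, symplectic reflection algebras and representation theory, \emph{J. Reine Angew. Math.} 559 (2003), 193--216.

\bibitem{cb} W.~Crawley-Boevey, Geometry of the moment map for representations of quivers, \emph{Compositio Math.} 126 (2001), 257--293.

\bibitem{cb2} W.~Crawley-Boevey, Decomposition of Marsden-Weinstein reductions for representations of quivers, \emph{Compositio Math.} 130 (2002), 225--239.

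\bibitem{cbhu} W.~Crawley-Boevey and A.~Hubery, A new approach to simple modules for preprojective algebras, arXiv:1803.09482.

\bibitem{dix} J.~Dixmier, \emph{Enveloping algebras}, Graduate Studies in Mathematics 11, Amer. Math. Soc., 1996.

\bibitem{dom} M.~Domokos, Vector invariants of a class of pseudoreflection groups and multisymmetric syzygies, \emph{J. Lie Theory} 19 (2009), 507--525.

\bibitem{eg} P.~Etingof and V.~Ginzburg, Symplectic reflection algebras, Calogero-Moser space, and deformed Harish-Chandra homomorphism, \emph{Invent. Math.} 147 (2002), 243--348.

\bibitem{gg} W.~L.~Gan and V.~Ginzburg, Almost-commuting variety, $\mathcal D$-modules, and Cherednik algebras, \emph{Int. Math. Res. Pap.} (2006), Art. ID 26439.

\bibitem{kac} V.~G.~Kac, Root systems, representations of quivers and invariant theory, in \emph{Invariant theory (Montecatini, 1982)}, Lecture Notes in Math. 996, Springer, 1983, 74--108.

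\bibitem{lbp} L.~Le Bruyn and C.~Procesi, Semisimple representations of quivers, \emph{Trans. Amer. Math. Soc.} 317 (1990), 585--598.

\bibitem{mar} M.~Martino, Stratifications of Marsden-Weinstein reductions for representations of quivers and deformations of symplectic quotient singularities, arXiv:math/0603562.

\bibitem{mr} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{or} J.-P.~Ortega and T.~S.~Ratiu, \emph{Momentum maps and Hamiltonian reduction}, Progress in Mathematics 222, Birkh\"auser, 2004.

\bibitem{sch} O.~Schiffmann, Kac polynomials and Lie algebras associated to quivers and curves, arXiv:1802.09760.

\bibitem{sl} R.~Sjamaar and E.~Lerman, Stratified symplectic spaces and reduction, \emph{Ann. of Math. (2)} 134 (1991), 375--422.

\bibitem{vac} F.~Vaccarino, Linear representations, symmetric products and the commuting scheme, \emph{J. Algebra} 317 (2007), 634--641.

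\end{thebibliography}

\end{document}
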